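\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbf{D}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{The de Bruijn--Erd\H{o}s problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well all initial segments of one sequence can cover, or pack,
the $d$-dimensional cube. For covering we determine the optimal density up to
a factor $e$, in every norm. In the maximum norm we also prove a lower bound
that extends the sharp one-dimensional bound of de Bruijn and Erd\H{o}s.
Together these show that the optimal constant in Niederreiter's dispersion
problem is $\frac12+\Theta(1/d)$. For packing we determine the optimal density
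up to a factor $5d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1949, de Bruijn and Erd\H{o}s \cite{BE} determined how evenly a circle can
be divided when the points arrive one at a time and cannot be moved. If $M_N$
and $m_N$ are the longest and shortest arcs left by the first $N$ points on a
circle of length one, then
\begin{align}\label{circle}
\limsup_{N\to\infty}NM_N\ge\frac1{\log2},\qquad
\liminf_{N\to\infty}Nm_N\le\frac1{\log4},
\end{align}
and both constants are attained. The first inequality has a natural analogue
for sequences in $[0,1]^d$, which governs the error of quasi-random search
\cite[Chapter 6]{Nie}. Let $\D(d)$ be the infimum, over all such sequences, of
$\limsup N^{1/d}h_N$, where $h_N$ is the covering radius of the first $N$ points
in the maximum norm. Niederreiter \cite[Section 6.2]{Nie} showed that
\begin{align}\label{old}
\frac12\le\D(d)\le\frac1{\log4}=0.7213\ldots,
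\end{align}
with equality on the right for $d=1$, and left the value open for $d\ge2$.
Larcher \cite{Lar} raised the lower bound to
\begin{align}\label{larcher}
\frac12\left(\frac{d-1}{d\,(2^{1-1/d}-1)}\right)^{1/d}=\frac12+O(d^{-2}).
\end{align}
These are the best published bounds we know of. In terms of the number of points
needed for a given accuracy, they differ by a factor exponential in $d$. We
reduce this factor to an absolute constant, and improve both bounds in every
dimension $d\ge2$.

It is convenient to allow any norm $\|\cdot\|$ on $\R^d$, with closed unit ball
$K$ of volume $|K|$. For a sequence $x_1,x_2,\ldots$ in $[0,1]^d$, put
\begin{align*}
h_N=\max_{y\in[0,1]^d}\ \min_{n\le N}\|y-x_n\|,\qquad
q_N=\frac12\min_{m<n\le N}\|x_m-x_n\|.
\end{align*}

\begin{problem}[Sequential covering]\label{cover}
Determine $\Lambda(K)$, the infimum over all sequences of
$\limsup_{N\to\infty}N|K|h_N^d$.
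\end{problem}

\begin{problem}[Sequential packing]\label{pack}
Determine $\lambda(K)$, the supremum over all sequences of
$\liminf_{N\to\infty}N|K|q_N^d$.
\end{problem}

For $K=[-1,1]^d$ we write $\Lambda_d$ and $\lambda_d$. Thus
$\D(d)=\frac12\Lambda_d^{1/d}$, and the constants in \eqref{circle} are
$\Lambda_1$ and $\lambda_1$. If the point set could be chosen afresh for each
$N$, the answers would be the translative covering density $\vartheta(K)$ and
the translative packing density $\delta(K)$. Both equal $1$ for the cube. The
problems therefore ask what it costs to keep the earlier points.

\begin{theorem}\label{main}
For every norm, $\vartheta(K)\le\Lambda(K)\le e\,\vartheta(K)$. For the maximum
norm,
\begin{align}\label{mainbound}
\left(\int_0^1\frac{\mathrm{d}v}{1+v^{1/d}}\right)^{-1}\le\Lambda_d\le e,
\end{align}
and $\Lambda_2\le(1+\sqrt2)/\log4$. The left side of \eqref{mainbound} equals
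$1/\log2$ for $d=1$ and increases to $2$. Consequently, as $d\to\infty$,
\begin{align*}
\frac12+\frac{\log2-o(1)}{2d}\le\D(d)\le\frac12+\frac{1+o(1)}{2d}.
\end{align*}
\end{theorem}

The upper bound uses the doubling strategy of online algorithms. Superposing
optimal coverings at geometrically spaced scales loses a factor $4$. Giving the
scales a random phase lowers this to $e$ in expectation; this is the online
bidding argument of Chrobak, Kenyon, Noga and Young \cite{CKNY}. To obtain the
factor $e$ for a single sequence at all large times, we use different phases in
different parts of the cube.

The lower bound is a statement about waste. When a point is added, the earlier
cubes already cover its cube. We show that they continue to cover a definite
part of it as all the cubes shrink. This is a local relative of Kneser's
inequality for parallel sets \cite{Kne}, and we prove it in sharp form by a
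dimension count.

Problem \ref{pack} was studied in higher dimensions by Groemer \cite{Gro}, who
gave upper bounds. Chung and Graham \cite{CG} introduced a more restrictive
version, in which every block of consecutive terms must be well separated. The
standard constructions, dyadic refinement and farthest-point insertion (see
\cite{PZ}), guarantee only $\lambda_d\ge2^{-d}$. Distributing the phases in
space removes the exponential loss here as well.

\begin{theorem}\label{second}
For every norm,
\begin{align*}
\frac{\delta(K)}{5d}\le
\frac{4\,\delta(K)}{9\log\left(3\cdot2^d\delta(K)\right)}
\le\lambda(K)\le\delta(K).
\end{align*}
For the maximum norm, $\lambda_d\ge(1-2^{-d})/(d\log2)$, with equality for
$d=1$.
\end{theorem}

These theorems do not give the exact constant in any dimension $d\ge2$. We have
not determined whether $\Lambda_d$ converges, although its limit points lie in
$[2,e]$. Nor do we know whether the factor $d$ in Theorem \ref{second} is
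necessary.

Section \ref{prelim} collects three elementary facts. Theorem \ref{main} is
proved in Sections \ref{upper} and \ref{lower}, and Theorem \ref{second} in
Section \ref{packing}. Section \ref{numerics} compares the bounds numerically.

\section{Preliminaries}\label{prelim}
Write $B(x,r)=x+rK$. A set is $s$-separated if its distinct points are at
distance at least $s$. A box is a product of compact intervals of positive
length. The densities $\vartheta(K)$ and $\delta(K)$ can be approached by
periodic arrangements, and $2^d\delta(K)\ge1$; see \cite{Rog}.

\begin{lemma}\label{trivial}
For a fixed box $S$, every $2r$-separated subset of $S$ has at most
$(\delta(K)+o(1))|S|/(|K|r^d)$ points as $r\to0$. Moreover
$\lambda(K)\le\delta(K)$ and $\Lambda(K)\ge\vartheta(K)$.
\end{lemma}

\begin{proof}
The balls of radius $r$ about the separated points lie in a box of volume
$(1+o(1))|S|$. Repeating this box periodically gives a packing, which proves the
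first two assertions. For the third, the balls of radius $h_N$ about
$\{x_1,\ldots,x_N\}+\Z^d$ cover $\R^d$.
\end{proof}

\begin{lemma}\label{product}
We have $\Lambda_{d+d'}\le\Lambda_d\Lambda_{d'}$.
\end{lemma}

\begin{proof}
Take a sequence in dimension $d$ with $\limsup N(2h_N)^d=\theta<\infty$, and let
$N(r)$ be the least $N$ with $h_N\le r$. Since $h_{N(r)-1}>r$, we have
$N(r)(2r)^d\le\theta+o(1)$. Define $\theta'$ and $N'(r)$ similarly for a
sequence in dimension $d'$. At stage $n$, list the points not yet listed in the
product of the initial segments of lengths $N(1/n)$ and $N'(1/n)$. Throughout
this stage the covering radius is at most $1/(n-1)$, and at most
$(\theta\theta'+o(1))(n/2)^{d+d'}$ points have been listed.
\end{proof}

For the planar bound we use the standard embedding of $\Z[\sqrt2]$.

\begin{lemma}\label{planar}
Let $L$ be the lattice generated by $u=(1,1)$ and $v=(\sqrt2,-\sqrt2)$, and let
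$M=\operatorname{diag}(\sqrt2,-\sqrt2)$. Then $ML\subset L$. The $L$-translates
of $[0,1+\sqrt2]\times[0,\sqrt2]$ cover the plane, with density $(1+\sqrt2)/2$.
\end{lemma}

\begin{proof}
The inclusion follows from $Mu=v$ and $Mv=2u$. Every coset of $L$ meets the
strip $0\le x<1+\sqrt2$. On this strip consider the map that adds $u$ when
$x<\sqrt2$ and subtracts $v$ otherwise. It is a bijection of the strip, it
preserves cosets, and it raises the second coordinate by $1$ or $\sqrt2$. Hence
every two-sided orbit has a point with second coordinate in $[0,\sqrt2]$.
Finally, $L$ has covolume $2\sqrt2$.
\end{proof}

\section{Proof of the upper bound}\label{upper}
The following lemma converts nested coverings at a geometric sequence of scales
into one sequence that is efficient at every scale.

\begin{lemma}\label{phase}
Let $a>1$, and let $X_0\subset X_1\subset\cdots$ be locally finite subsets of
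$\R^d$ with $X_j+a^{-j/d}K=\R^d$. Suppose that for every box $S$,
\begin{align*}
\#(X_j\cap S)\le(\theta+o(1))\frac{a^j|S|}{|K|}\qquad(j\to\infty).
\end{align*}
Then $\Lambda(K)\le\theta\,(a-1)/\log a$.
\end{lemma}

\begin{proof}
Fix $m$, and divide $[0,1]^d$ into congruent closed slabs
$S_0,\ldots,S_{m-1}$. For $n=jm+k$ with $0\le k<m$, put
\begin{align*}
r_n=a^{-n/(md)},\qquad Y_n=S_k\cap a^{-k/(md)}X_j.
\end{align*}
Then $Y_n\subset Y_{n+m}$ and
\begin{align}\label{count}
\#Y_n\le\frac{\theta+o(1)}{m|K|r_n^d}.
\end{align}
Every $y$ with $B(y,r_n)\subset S_k$ is within $r_n$ of $Y_n$. Let $E_n$ be a
maximal $r_n$-separated subset of the remaining part of $S_k$. That part is a
boundary layer of thickness $O(r_n)$, so $\#E_n=O(r_n^{1-d})$. Every point of
$S_k$ is within $r_n$ of $Y_n\cup E_n$.

At stage $n$ we list, in any order, the points of $Y_n\cup E_n$ not yet listed.
Suppose that $x_N$ is listed at stage $n\ge m$. Each slab was treated in one of
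the stages $n-m,\ldots,n-1$, so $h_N\le r_{n-m}$. The sets $E_0,\ldots,E_n$
contain $O(nr_n^{1-d})=o(r_n^{-d})$ points in total. By nestedness, all other
listed points belong to $Y_{n-m+1}\cup\cdots\cup Y_n$. Thus \eqref{count} gives
\begin{align*}
\limsup_{N\to\infty}N|K|h_N^d\le\frac\theta m\sum_{i=1}^ma^{i/m}.
\end{align*}
As $m\to\infty$, the right side tends to
$\theta\int_0^1a^s\,\mathrm{d}s=\theta(a-1)/\log a$.
\end{proof}

Let $X+K$ be a periodic covering of density $\theta_0$, and put
\begin{align*}
X_j=\bigcup_{i=0}^ja^{-i/d}X.
\end{align*}
Lemma \ref{phase} applies with $\theta=\theta_0\,a/(a-1)$, and gives
$\Lambda(K)\le\theta_0\,a/\log a$. Taking $a=e$ and letting
$\theta_0\to\vartheta(K)$, we obtain $\Lambda(K)\le e\,\vartheta(K)$. In
particular $\Lambda_d\le e$.

In the plane, apply to the lattice of Lemma \ref{planar} the diagonal map that
turns its rectangle into a square of side $2$. This map commutes with $M$, so
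the resulting lattice $L'$ satisfies $ML'\subset L'$. The sets $X_j=M^{-j}L'$
are nested, and $M^{-j}[-1,1]^2=2^{-j/2}[-1,1]^2$. Lemma \ref{phase}, with $a=2$
and $\theta=(1+\sqrt2)/2$, gives $\Lambda_2\le(1+\sqrt2)/\log4$.

\section{Proof of the lower bound}\label{lower}
In this section the norm is the maximum norm.

\begin{lemma}\label{shrink}
Let $P\subset\R^d$ be locally finite, and write $U(s)=\bigcup_{p\in P}B(p,s)$.
For $z\in\R^d$ and $0\le\eps<r$,
\begin{align}\label{trade}
|U(r)\cap B(z,r)|\ge|U(r+\eps)\cap B(z,r-\eps)|.
\end{align}
\end{lemma}

Equality holds, for example, when $P=z+(r+\eps)\{-1,1\}^d$.

\begin{proof}
We may assume that $z=0$ and $\eps>0$. For $b\in[0,2\eps)^d$, consider the
interlaced grids
\begin{align*}
G=b+2\eps\Z^d,\qquad G'=G+(\eps,\ldots,\eps),
\end{align*}
and the finite sets
\begin{align*}
A=G\cap U(r+\eps)\cap B(0,r-\eps),\qquad A'=G'\cap U(r)\cap B(0,r).
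\end{align*}
It suffices to prove that $\#A\le\#A'$, since integrating this inequality over
$b$ gives \eqref{trade}.

For each $y\in A$, choose $p\in P$ with $\|y-p\|\le r+\eps$. Set $v_i(y)=1$ if
$p_i\ge0$, and $v_i(y)=-1$ otherwise. On $G'\cap B(0,r)$ define the orthant
indicator
\begin{align*}
f_y(w)=\prod_{i=1}^d\mathbf 1\{v_i(y)(w_i-y_i)>0\}.
\end{align*}

We first check that $f_y$ is supported in $A'$. Suppose that $f_y(w)=1$. If
$p_i\ge0$, then
\begin{align*}
p_i-r\le y_i+\eps\le w_i\le r\le p_i+r.
\end{align*}
The case $p_i<0$ is symmetric. Hence $\|w-p\|\le r$, as required.

Next we check that the functions $f_y$ are linearly independent. For $y'\in A$,
all the points $y'+\eps\sigma$ with $\sigma\in\{-1,1\}^d$ belong to
$G'\cap B(0,r)$. The mixed difference over these points factors:
\begin{align*}
\sum_{\sigma\in\{-1,1\}^d}\sigma_1\cdots\sigma_d\,f_y(y'+\eps\sigma)
=\prod_{i=1}^dv_i(y)\,\mathbf 1\{y_i'=y_i\}.
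\end{align*}
It equals $\pm1$ when $y=y'$ and vanishes otherwise. We have therefore found
$\#A$ linearly independent functions supported in $A'$, so $\#A\le\#A'$.
\end{proof}

Now take a sequence and a number $\theta>\limsup N(2h_N)^d$, and put
$r_n=\frac12(\theta/n)^{1/d}$. There is an $n_0$ such that $h_{n-1}\le r_n$ for
all $n>n_0$. Project the sequence to the torus $\R^d/\Z^d$; this does not
increase the covering radii.

Fix $N>n_0$ so large that $r=r_N<1/2$. The cubes $B(x_n,r)$, $n\le N$, cover the
torus. We add them one at a time. For $n_0<n\le N$, the cubes of radius $r_n$
about $x_1,\ldots,x_{n-1}$ cover the torus. If $r_n<2r$, apply Lemma
\ref{shrink} with
\begin{align*}
P=\{x_1,\ldots,x_{n-1}\}+\Z^d,\qquad z=x_n,\qquad\eps=r_n-r.
\end{align*}
It shows that a part of $B(x_n,r)$ of volume at least $2^d(2r-r_n)^d$ is already
covered by the earlier cubes of radius $r$. Whether or not $r_n<2r$, the $n$th
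cube therefore adds volume at most
\begin{align*}
(2r)^d-2^d(2r-r_n)_+^d
=\frac\theta N\left(1-\left(2-(N/n)^{1/d}\right)_+^d\right).
\end{align*}
The first $n_0$ cubes contribute at most $n_0\theta/N$. Summing over $n$ and
letting $N\to\infty$ yields
\begin{align}\label{sum}
1\le\theta\left(1-\int_{2^{-d}}^1\left(2-u^{-1/d}\right)^d\mathrm{d}u\right).
\end{align}
With the substitution $u=((1+x)/2)^d$, the bracket in \eqref{sum} becomes
\begin{align*}
1-\int_0^1\frac{d\,x^d}{1+x}\,\mathrm{d}x
=\int_0^1\frac{d\,x^{d-1}}{1+x}\,\mathrm{d}x
=\int_0^1\frac{\mathrm{d}v}{1+v^{1/d}}.
\end{align*}
This proves the lower bound in \eqref{mainbound}. The last integral equals
$\log2$ for $d=1$ and decreases to $1/2$. The assertion about $\D(d)$ follows by
taking $d$th roots, and the proof of Theorem \ref{main} is complete.

\section{Proof of the packing bounds}\label{packing}
We return to an arbitrary norm. The counterpart of Lemma \ref{phase} is as
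follows.

\begin{lemma}\label{phasepack}
Let $a>1$ and $\rho>0$. Suppose that for every box $S$ and every $s>0$ there are
finite sets $Z_0\subset Z_1\subset\cdots\subset S$ such that, with
$s_j=sa^{-j/d}$, the set $Z_j$ is $2s_j$-separated and
\begin{align*}
\#Z_j\ge(\rho-o(1))\frac{|S|}{|K|s_j^d}.
\end{align*}
Then $\lambda(K)\ge\rho\,(1-a^{-1})/\log a$.
\end{lemma}

\begin{proof}
Choose disjoint closed slabs $S_0,\ldots,S_{m-1}$ in $[0,1]^d$, each of volume
$1/(m+1)$. Take $r_0>0$ such that their mutual distances exceed $2r_0$, and put
$r_n=r_0a^{-n/(md)}$. Apply the hypothesis to $S_k$ with $s=r_k$. At stage
$n=jm+k$, list the new points of the resulting set $Z_j\subset S_k$.

If $x_N$ is listed at stage $n\ge m$, then $q_N\ge r_n$. The sets completed at
stages $n-m,\ldots,n-1$ lie in different slabs. Hence
\begin{align*}
\liminf_{N\to\infty}N|K|q_N^d\ge\frac\rho{m+1}\sum_{i=1}^ma^{-i/m}.
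\end{align*}
Let $m\to\infty$.
\end{proof}

For the maximum norm, take $a=2^d$ and $Z_j=S\cap2s_j\Z^d$. Then $\rho=1$, so
$\lambda_d\ge(1-2^{-d})/(d\log2)$. By \eqref{circle}, this is sharp for $d=1$.

For a general norm, write $\delta=\delta(K)$ and take $a=3\cdot2^d\delta\ge3$.
Let $X+K$ be a periodic packing of density $\delta_0$. Start with
$Z_0=\emptyset$, and suppose that $Z_{j-1}$ has been constructed. By Lemma
\ref{trivial},
\begin{align*}
\#Z_{j-1}\le(\delta+o(1))\frac{|S|}{a|K|s_j^d}.
\end{align*}
Consequently the available region
\begin{align*}
F_j=S\setminus\bigcup_{x\in Z_{j-1}}B(x,2s_j)
\end{align*}
has volume at least $(1-2^d\delta/a-o(1))|S|=(2/3-o(1))|S|$. By averaging, some
translate of $s_jX$ has at least $\delta_0|F_j|/(|K|s_j^d)$ points in $F_j$.
Adding these points to $Z_{j-1}$ gives a $2s_j$-separated set $Z_j$.

Lemma \ref{phasepack} now applies with $\rho=2\delta_0/3$. Since
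$1-a^{-1}\ge2/3$, letting $\delta_0\to\delta$ gives
$\lambda(K)\ge4\delta/(9\log a)$. Finally $\log a\le d\log6$ and
$9\log6<20$. Together with Lemma \ref{trivial}, this proves Theorem
\ref{second}.

\section{Numerics}\label{numerics}
The lower bound in \eqref{mainbound} equals $1/(dI_{d-1})$, where
\begin{align*}
I_k=\int_0^1\frac{x^k}{1+x}\,\mathrm{d}x,\qquad
I_0=\log2,\qquad I_k=\frac1k-I_{k-1}.
\end{align*}
In the plane, for instance,
\begin{align*}
1.629\ldots=\frac1{2-\log4}\le\Lambda_2\le\frac{1+\sqrt2}{\log4}=1.741\ldots.
\end{align*}
Table \ref{table} records the resulting bounds for $\D(d)$, rounded outwards.
The upper bound for $d=3$ uses $\Lambda_3\le\Lambda_1\Lambda_2$ from Lemma
\ref{product}. For $d\ge4$ it is $e^{1/d}/2$.

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|c|c|}
\hline
$d$ & Lower bound \eqref{larcher} & New lower bound & New upper bound
& Upper bound \eqref{old}\\
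\hline
$2$ & $0.549$ & $0.638$ & $0.660$ & $0.722$\\ \hline
$3$ & $0.521$ & $0.599$ & $0.680$ & $0.722$\\ \hline
$4$ & $0.512$ & $0.577$ & $0.643$ & $0.722$\\ \hline
$5$ & $0.507$ & $0.563$ & $0.611$ & $0.722$\\ \hline
$10$ & $0.501$ & $0.533$ & $0.553$ & $0.722$\\ \hline
\end{tabular}
\medskip
\caption{Bounds for the dispersion constant $\D(d)$.}
\label{table}
\end{table}

\end{document}
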